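\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Specht}[1]{[{#1}]}
\newcommand{\transpose}[1]{{{}^t\!{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\title{Leading Monomials and the Dominance Case\\ of the Saxl Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In 2014 Ikenmeyer proved that the tensor square of the staircase representation of the symmetric group contains every irreducible whose partition is comparable to the staircase in the dominance order.
We give a short proof of this theorem.
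It consists of writing down a product of linear forms and reading off its leading monomial.
The same argument applies to the symmetric square for every partition with distinct parts.
\end{abstract}

\section{Introduction}
The Saxl conjecture, recorded by Pak, Panova, and Vallejo in \cite{PPV16}, concerns the irreducible representation $\Specht\varrho$ of the symmetric group that belongs to a staircase partition~$\varrho$.
It asserts that no irreducible representation is missing from $\Specht\varrho\otimes\Specht\varrho$.
Ikenmeyer \cite[Thm.~2.1]{Ike15} found all $\Specht\nu$ with $\nu$ comparable to $\varrho$ in the dominance order in this tensor square, see Theorem~\ref{thm:main} below.
Luo and Sellke \cite{LS17} extended the case where $\nu$ dominates from staircases to partitions with distinct parts.
The whole conjecture was recently proved by OpenAI \cite{OAI26} (see also Slonim's exposition \cite{Slo26}), by an induction whose base case is a version of Ikenmeyer's theorem.
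In this note we give a simpler proof of Ikenmeyer's theorem.
The extension of Luo and Sellke comes with it, see Corollary~\ref{cor:distinct}.

The earlier proofs all expand a tensor and then determine which of its terms survive a contraction or a projection.
In \cite{Ike15} a highest weight vector is built from a hypergraph on a triangular array, and an induction through the rows of the array shows that only one summand of a contraction is nonzero.
In \cite[Sec.~3]{OAI26} the module generated by the tensor square of a polytabloid is mapped onto the permutation module $M^\varrho$ by adding letters and projecting to a fixed content.
There an inequality for sums of squares identifies the surviving terms, and a sign computation shows that they do not cancel.
In \cite[Sec.~5]{Slo26} the sign twist of $M^\varrho$ is embedded into the tensor square, and injectivity is proved with a test vector, a counting argument, and an induction.
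One can also iterate the quotient map of \cite[Sec.~4]{OAI26} and \cite[Sec.~6]{Slo26}, which rests on the uniqueness of a subset of the triangle with given row and column counts.
The last two papers do further work to place the constituents in a prescribed cyclic submodule.
We do not prove that refinement, and we leave it out of the comparison.

Our proof expands nothing, so it needs no uniqueness argument and no control of cancellations.
We realize $\Specht\varrho\otimes\Specht\varrho$ by polynomials in two sets of variables, and we \emph{order the two sets in opposite directions}.
Each basis vector of $M^\varrho$ is sent to a product of linear forms whose leading monomial spells out that basis vector, so the map is injective.
The plan of passing through $M^\varrho$ is taken from \cite{OAI26,Slo26}, and our products are the tensor squares of polytabloids used in \cite{OAI26}.
Leading terms are the classical tool for proving that standard polytabloids are independent \cite[Sec.~2.5]{Sag01}.
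Our contribution is the use of the two opposite orders in Section~\ref{sec:embedding}.
The sections before it contain only textbook material.

\section{Preliminaries}
A \emph{partition} $\la$ of $d$ is a sequence of integers $\la_1\geq\la_2\geq\cdots\geq0$ with sum~$d$.
Its \emph{Young diagram} has $\la_k$ boxes in row~$k$, and the column lengths of this diagram form the \emph{transposed} partition~$\transpose\la$.
We say that $\la$ \emph{dominates} $\mu$ if $\la_1+\cdots+\la_k\geq\mu_1+\cdots+\mu_k$ for every~$k$, and we use this word also for sequences that are not monotone.
Fix $n\geq1$ and put $d:=n(n+1)/2$.
The \emph{staircase} $\varrho:=(n,n-1,\ldots,1)$ is a partition of $d$ with $\transpose\varrho=\varrho$.

All representations are over~$\IC$.
We write $\Specht\la$ for the irreducible representation of the symmetric group $\aS_d$ of type~$\la$, and $\aS_d$ acts diagonally on tensor products.

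\begin{theorem}[Ikenmeyer]\label{thm:main}
Let $\nu$ be a partition of $d$ that dominates $\varrho$ or is dominated by~$\varrho$.
Then $\Specht\nu$ occurs in $\Specht\varrho\otimes\Specht\varrho$.
\end{theorem}

The second case follows from the first, as in \cite{Ike15}.
Transposition reverses dominance \cite[I.(1.11)]{Mac95}, and $\Specht\la\otimes\sgn\simeq\Specht{\transpose\la}$ \cite[Thm.~6.7]{Jam78}.
So if $\varrho$ dominates~$\nu$, the first case embeds $\Specht{\transpose\nu}$ into $\Specht\varrho\otimes\Specht\varrho$, and tensoring with $\sgn$ embeds $\Specht\nu$ into $\Specht\varrho\otimes\Specht{\transpose\varrho}=\Specht\varrho\otimes\Specht\varrho$.

\section{Specht Polynomials}\label{sec:specht}
Let $W(\mu)$ be the set of words $w=(w_1,\ldots,w_d)$ of \emph{content}~$\mu$, that is, words in which each letter $k$ occurs $\mu_k$ times.
A permutation $\sigma\in\aS_d$ acts on words by $(\sigma w)_{\sigma(i)}=w_i$ and on $\IC[x]:=\IC[x_1,\ldots,x_d]$ by $\sigma x_i=x_{\sigma(i)}$.
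The \emph{Specht polynomial} of a word $w$ is
\[
f_w(x):=\prod_{i<j,\ w_i=w_j}(x_i-x_j).
\]
For example, $w=(1,2,1,3,2,1)$ gives $f_w=(x_1-x_3)(x_1-x_6)(x_3-x_6)(x_2-x_5)$.
We use Specht's construction \cite{Spe35} of the irreducible representations:
\begin{equation}\label{eq:specht}
\Specht\la=\operatorname{span}\{f_w\mid w\in W(\transpose\la)\}\subseteq\IC[x].
\end{equation}
To match this with the construction by tabloids in \cite[Sec.~4]{Jam78}, write the tabloid that has $i$ in row $r_i$ as the monomial $\prod_i x_i^{r_i-1}$.
By the formula for the Vandermonde determinant, the polytabloid of a tableau that has $i$ in column $w_i$ then becomes~$\pm f_w$.

We identify $\IC[x]\otimes\IC[x]$ with $\IC[x,y]:=\IC[x_1,\ldots,x_d,y_1,\ldots,y_d]$ via $f\otimes g\mapsto f(x)g(y)$.
The diagonal action permutes both sets of variables simultaneously.
Since $\transpose\varrho=\varrho$, we obtain
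\begin{equation}\label{eq:square}
f_w(x)f_w(y)\in\Specht\varrho\otimes\Specht\varrho\qquad\text{for all }w\in W(\varrho).
\end{equation}

\section{The Permutation Module}
For a partition $\mu$ of $d$ let $M^\mu$ be the representation with basis $(e_w)_{w\in W(\mu)}$ and action $\sigma e_w=e_{\sigma w}$.
The following lemma is a standard consequence of Young's rule, and every proof mentioned in the introduction uses it or the Gale-Ryser theorem behind it.
For completeness we include a proof, based on the usual exchange argument for that theorem (see \cite{Kra96}).

\begin{lemma}\label{lem:young}
If the partition $\nu$ of $d$ dominates $\mu$, then $\Specht\nu$ occurs in $M^\mu$.
\end{lemma}
\begin{proof}
We first fill the diagram of $\nu$ with letters of content $\mu$ so that no column repeats a letter.
Begin with the letter $k$ in every box of row~$k$.
The content $\gamma$ of this filling dominates~$\mu$.
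As long as $\gamma\neq\mu$, take the smallest $b$ with $\gamma_b<\mu_b$.
By dominance there is an $a<b$ with $\gamma_a>\mu_a$.
Since $\gamma_a>\mu_a\geq\mu_b>\gamma_b$, some column contains $a$ but not~$b$, and we change this $a$ to~$b$.
The content still dominates~$\mu$, because $\gamma_k\geq\mu_k$ remains true for $k<b$ and the partial sums from the $b$th on are unchanged.
Each step lowers $\sum_k|\gamma_k-\mu_k|$, so we arrive at $\gamma=\mu$.

Now number the boxes $1,\ldots,d$, and let $u_i$ be the column and $v_i$ the letter of box~$i$.
Then $f_u\in\Specht\nu$, $v\in W(\mu)$, and $f_u(v)\neq0$.
Hence the equivariant map $\Specht\nu\to M^\mu$, $f\mapsto\sum_{w\in W(\mu)}f(w)e_w$, is nonzero, and it is injective because $\Specht\nu$ is irreducible.
\end{proof}

\section{Embedding into the Tensor Square}\label{sec:embedding}
\begin{proposition}\label{prop:embedding}
$M^\varrho$ is isomorphic to a subrepresentation of $\Specht\varrho\otimes\Specht\varrho$.
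\end{proposition}
\begin{proof}
For $w\in W(\varrho)$ let
\[
F_w:=\prod_{i<j,\ w_i=w_j}(x_i-x_j)(y_j-y_i)=\pm f_w(x)f_w(y),
\]
which lies in $\Specht\varrho\otimes\Specht\varrho$ by \eqref{eq:square}.
The expression $(x_i-x_j)(y_j-y_i)$ is symmetric in $i$ and~$j$, so $\sigma F_w=F_{\sigma w}$.
Thus the linear map $e_w\mapsto F_w$ is equivariant.

Order the monomials lexicographically with
\[
x_1>x_2>\cdots>x_d>y_d>\cdots>y_2>y_1.
\]
Leading monomials are multiplicative, so the leading monomial of $F_w$ is
\[
\prod_{i<j,\ w_i=w_j}x_iy_j.
\]
Here the exponent of $x_i$ counts the occurrences of the letter $w_i$ after position~$i$, and the exponent of $y_i$ counts those before position~$i$.
The two exponents add up to $\varrho_{w_i}-1=n-w_i$, so the leading monomial determines~$w$.
Polynomials with distinct leading monomials are linearly independent, hence the map is injective.
\end{proof}

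If $\nu$ dominates~$\varrho$, then Lemma~\ref{lem:young} and Proposition~\ref{prop:embedding} give
$\Specht\nu\hookrightarrow M^\varrho\hookrightarrow\Specht\varrho\otimes\Specht\varrho$,
and Theorem~\ref{thm:main} is proved.

For example, for $n=3$ and the word from Section~\ref{sec:specht} the leading monomial is $x_1y_3\cdot x_1y_6\cdot x_3y_6\cdot x_2y_5$, and we recover the word as follows:
\[
\begin{array}{r|cccccc}
i&1&2&3&4&5&6\\\hline
\text{exponent of }x_i&2&1&1&0&0&0\\
\text{exponent of }y_i&0&0&1&0&1&2\\\hline
w_i=3-\text{sum}&1&2&1&3&2&1
\end{array}
\]
The argument depends on reversing the order of the~$y_i$.
With $y_1>\cdots>y_d$ the words $(1,1,2)$ and $(1,2,1)$ for $n=2$ would both have the leading monomial $x_1y_1$.

\section{Partitions with Distinct Parts}
To recover $w$ we only needed that different letters occur with different frequencies.
This gives the result of Luo and Sellke \cite{LS17}, with the constituents located in the symmetric square.

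\begin{corollary}\label{cor:distinct}
Let $\mu$ be a partition of an arbitrary number $d$ whose nonzero parts are distinct.
Then $M^\mu$ embeds into $\Sym^2\Specht\mu$.
In particular, $\Specht\nu$ occurs in $\Sym^2\Specht\mu\subseteq\Specht\mu\otimes\Specht\mu$ for every partition $\nu$ of $d$ that dominates~$\mu$.
\end{corollary}
\begin{proof}
Both \eqref{eq:specht} and Lemma~\ref{lem:young} hold for every~$d$.
For $w\in W(\mu)$ define $F_w=\pm f_w(x)f_w(y)$ as before.
This is a symmetric tensor in $\Specht{\transpose\mu}\otimes\Specht{\transpose\mu}$, and $\sigma F_w=F_{\sigma w}$.
In its leading monomial the exponents of $x_i$ and $y_i$ add up to $\mu_{w_i}-1$, which determines $w_i$ because the parts are distinct.
So $M^\mu$ embeds into $\Sym^2\Specht{\transpose\mu}\simeq\Sym^2(\Specht\mu\otimes\sgn)\simeq\Sym^2\Specht\mu$.
The last claim follows from Lemma~\ref{lem:young}.
\end{proof}

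\end{document}
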